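\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\stv}{\stackrel{v}{\to}}

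\title{Matrix groups and the inverse problem for regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension one, regular variation of the output of a linear filter forces regular variation of the input exactly when a Mellin transform has no zero on a vertical line. We determine the classes of matrices for which the analogous criterion holds in higher dimensions. For a unital matrix algebra, or a closed matrix group with finitely many components that contains the positive scalars, it holds if and only if the Lie algebra is compact. In particular, we obtain necessary and sufficient conditions for arbitrary commuting matrices, singular or not. For diagonal matrices the condition is explicit and strictly weaker than the sufficient condition of Damek, Mikosch, Rosi\'nski and Samorodnitsky.
\end{abstract}

\section{Introduction}

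This paper is about linear operations that turn a measure on $\R^d$ into a regularly varying one. The inverse problem asks whether the original measure must then have been regularly varying. Jacobsen et al.\ \cite{JMRS} solved it for positive scalar operations in dimension one. Damek et al.\ \cite{DMRS} gave a sufficient condition for diagonal matrices and left the non-diagonal case essentially open. Our aim is to find out for which classes of matrices the one-dimensional solution carries over, as a necessary and sufficient condition.

We first fix the terminology. Put $\R^d_0=\R^d\setminus\{0\}$, use the Euclidean norm and the associated operator norm, and write $\bar\nu(s)=\nu(\{x:\|x\|>s\})$. The notation $\nu_n\stv\nu$ means that $\nu_n(f)\to\nu(f)$ for every bounded continuous $f$ vanishing near the origin. A measure $\nu$ with $\bar\nu(s)<\infty$ for all $s>0$ is \emph{regularly varying} with index $\alpha>0$ if
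\[
\nu(s\,\cdot)/\bar\nu(s)\stv\mu,\qquad s\to\infty,
\]
where $\mu\ne0$ and $\mu(t\,\cdot)=t^{-\alpha}\mu$ for $t>0$. We write $\nu\in\RV(\alpha,\mu)$ or $\nu\in\RV(\alpha)$, and use the same notation for a random vector with law $\nu$. Two examples show what is known.

\begin{example}[Weighted sums]\label{ex:sums}
Let $\bX=\sum_j\Psi_j\bZ_j$, where the $\Psi_j$ are deterministic matrices and the $\bZ_j$ are iid copies of $\bZ$. Under summability and non-degeneracy conditions, $\bZ\in\RV(\alpha)$ implies $\bX\in\RV(\alpha)$; see \cite{HS}. For $d=1$ and positive weights $\psi_j$, the converse holds precisely when $\sum_j\psi_j^{\alpha+i\theta}\neq0$ for all real $\theta$ \cite[Theorem 3.1]{JMRS}. In \cite{DMRS} there is an exact condition for real scalar weights, a sufficient condition for diagonal weights, and a sufficient condition for finitely many invertible weights of which one dominates the others.
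\end{example}

\begin{example}[Products]\label{ex:products}
Let $\bX=\bA\bZ$, where the random matrix $\bA$ is independent of $\bZ$ and has a finite moment of some order greater than $\alpha$. The direct statement is the multivariate Breiman lemma \cite{BDM}. If $\bA=\diag(A_1,\dots,A_d)$ has non-zero entries, the main theorem of \cite[Section 2]{DMRS} yields the converse under the condition
\begin{equation}\label{eq:DMRS}
E\Big[|A_j|^\alpha\prod_{k=1}^d|A_k|^{i\theta_k}(\sign A_k)^{m_k}\Big]\ne0
\quad\text{for all } j\le d,\ \theta_k\in\R,\ m_k\in\{0,1\}.
\end{equation}
We will see that this condition is not necessary.
\end{example}

For matrices, the Mellin transform becomes a family of operators acting on measures on the unit sphere, and absence of zeros becomes injectivity. This \emph{Mellin condition} is always necessary. Our main result, Theorem~\ref{t:main}, says that it is sufficient throughout a matrix group or algebra exactly when the Lie algebra is the direct sum of an abelian and a compact semisimple one. Commuting matrices, similarities and monomial matrices belong to this class. Triangular matrices do not, even if $d=3$ and the diagonal entries are equal.

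The dichotomy has a precedent in harmonic analysis. Weit \cite{Weit} proved that spectral analysis holds for bounded functions on $\R$ with values in a Hilbert space if and only if that space is finite-dimensional, and he related this to one-sided versions of Wiener's Tauberian theorem; see also Leptin \cite{Leptin}. Our setting differs in two ways. The space of measures on the sphere is infinite-dimensional in the positive cases too, and a counterexample must consist of a single equation with a non-negative kernel.

Section~\ref{s:cancel} reduces the problem to a cancellation property and states the main theorem with some special cases. The two halves of the theorem are proved in Sections~\ref{s:compact} and~\ref{s:noncompact}. Sections~\ref{s:sums} and~\ref{s:products} return to Examples~\ref{ex:sums} and~\ref{ex:products}, and can be read directly after Section~\ref{s:cancel}.

\section{The cancellation property and the Mellin condition}\label{s:cancel}

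Fix $\alpha>0$. Let $\rho\neq0$ be a measure on the non-zero real $d\times d$ matrices such that, for some $0<\delta<\alpha$,
\begin{equation}\label{eq:mom}
\int\omega(\|g\|)\,\rho(dg)<\infty,\qquad \omega(r)=r^{\alpha-\delta}\vee r^{\alpha+\delta}.
\end{equation}
For a $\sigma$-finite measure $\nu$ define the multiplicative convolution
\[
(\rho\nu)(B)=\int\nu(\{x:gx\in B\})\,\rho(dg),\qquad B\subset\R^d_0 .
\]
For diagonal matrices this is the measure $\nu\circledast\rho$ of \cite{DMRS}. Write $V=\overline{\rho\nu}$. We call $\rho$ \emph{determining} if $\nu\in\RV(\alpha)$ whenever $\rho\nu\in\RV(\alpha)$ and
\begin{equation}\label{eq:small}
\lim_{a\downarrow0}\limsup_{s\to\infty}\frac{(\rho\otimes\nu)(\{(g,x):\|x\|\le a,\ \|gx\|>s\})}{V(s)}=0 .
\end{equation}
In the diagonal case \eqref{eq:mom} is the moment assumption of \cite{DMRS}, and \eqref{eq:small} follows from the coordinatewise assumption made there. If $\nu$ is finite, \eqref{eq:small} is automatic, since the numerator is $O(s^{-\alpha-\delta})$.

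We also need complex measures. Let $\cB$ be the convolution algebra of complex Radon measures $b$ on the non-zero matrices with $\|b\|=\int\omega(\|g\|)|b|(dg)<\infty$; mass at zero is always discarded. We identify a matrix with the unit mass at it, denote the unit of $\cB$ by $1$, and write $\cB(G)$ for the elements carried by $G$. For a complex Radon measure $\sigma$ on $\R^d_0$ put
\[
n_\sigma(t)=e^{\alpha t}|\sigma|(\{x:\|x\|>e^t\}),\qquad \|\sigma\|=\sup_{t\in\R}e^{-\delta|t|}n_\sigma(t),
\]
and let $\cM$ be the Banach space where this norm is finite. From
$n_{b\sigma}(t)\le\int\|g\|^\alpha n_\sigma(t-\log\|g\|)|b|(dg)$
we get $\|b\sigma\|\le\|b\|\|\sigma\|$. Balls in $\cM$ are sequentially compact for $\stv$, and on them convergence can be tested on $C_c(\R^d_0)$. By dominated convergence, each $b\in\cB$ is $\stv$-continuous on balls. The dilations
\[
(D_t\sigma)(B)=e^{\alpha t}\sigma(e^tB)
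\]
are given by central elements of $\cB$, namely the masses $e^{\alpha t}$ at $e^{-t}\Id$, and $n_{D_t\sigma}=n_\sigma(t+\cdot)$.

A measure $\sigma\in\cM$ is \emph{$\alpha$-bounded} if $n_\sigma$ is bounded. It is an \emph{eigenmeasure} with frequency $\theta\in\R$ if $D_t\sigma=e^{-i\theta t}\sigma$ for all $t$, and it is \emph{homogeneous} if it is non-negative and $D_t\sigma=\sigma$ for all $t$. We call $\tau$ \emph{$\alpha$-integrable} if $\int\|x\|^\alpha|\tau|(dx)=\alpha\int n_\tau(t)\,dt<\infty$. The last property is preserved by $\cB$, and it implies that $\int D_t|\tau|\,dt$ is a homogeneous element of $\cM$.

Part (a) of the following result adapts the compactness argument of \cite[Theorem 2.3]{JMRS} and \cite[Section 2]{DMRS}. Part (b) replaces the oscillating densities used in those papers.

\begin{theorem}\label{t:reduce}
\begin{itemize}
\item[(a)] Suppose that $\rho$ annihilates no non-zero $\alpha$-bounded measure. Then $\rho$ is determining. More precisely, if $\rho\nu\in\RV(\alpha,\mu)$ and \eqref{eq:small} holds, then
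\begin{equation}\label{eq:limit}
\nu(s\,\cdot)/V(s)\stv\mu_*,
\end{equation}
where $\mu_*$ is the unique homogeneous solution of $\rho\mu_*=\mu$.
\item[(b)] Suppose that $\rho\sigma=0$, where $\sigma\ne0$ and $|\sigma|\le m$ for a homogeneous $m\in\cM$. Then there is an $\alpha$-bounded probability measure $\nu$ that is not regularly varying, while $D_t\rho\nu$ converges to a non-zero homogeneous measure as $t\to\infty$. In particular, $\rho$ is not determining.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $gu=0$ for $\rho$-almost all $g$ and some unit vector $u$, then $\rho$ annihilates the homogeneous measures on the ray through $u$. This is excluded. Hence the open sets $\{u:\rho(\|gu\|>\varepsilon)>\varepsilon\}$, which increase as $\varepsilon\downarrow0$, cover the unit sphere, and one of them is the whole sphere. For this $\varepsilon$,
\begin{equation}\label{eq:apriori}
\bar\nu(s)\le\varepsilon^{-1}V(\varepsilon s),\qquad s>0.
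\end{equation}
Let $\mu_s=\nu(s\,\cdot)/V(s)$, and define $\mu_{s,a}$ in the same way from the restriction of $\nu$ to $\{\|x\|>a\}$. The Potter bounds \cite[Theorem 1.5.6]{BGT} give $V(y)/V(s)\le C_a\omega(s/y)$ for $y\ge\varepsilon a$ and $s\geq 1$. Taking $y=\varepsilon(a\vee se^t)$, we see that $(\mu_{s,a})_{s\ge1}$ is bounded in $\cM$.

On each test function, $\mu_s$ and $\mu_{s,a}$ agree for large $s$. Thus any sequence $s\to\infty$ has a subsequence along which $\mu_s$ and all the $\mu_{s,a}$ converge to one measure $\mu_*$, which is $\alpha$-bounded by \eqref{eq:apriori}. Along it $\rho\mu_{s,a}\stv\rho\mu_*$ and $\rho\mu_s\stv\mu$. Letting $a\downarrow0$ and using \eqref{eq:small}, we obtain $\rho\mu_*=\mu$. By assumption this equation has only one $\alpha$-bounded solution, so \eqref{eq:limit} holds. Since $D_t\mu_*$ is also a solution, $\mu_*$ is homogeneous. It is non-zero, and therefore $\nu\in\RV(\alpha)$.

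(b) Taking the real or the imaginary part, we may assume that $\sigma$ is real. Enlarging $m$, we may assume that $\rho m\neq0$. Put $\phi(t)=(1-|t|)_+$ and $t_n=4^n$, and let $\nu$ be the restriction to $\{\|x\|>1\}$ of
\[
m(dx)+\sum_{n\ge1}\phi\Big(\frac{\log\|x\|-t_n}{n}\Big)(D_{-t_n}\sigma)(dx).
\]
The terms of the series have disjoint supports, so $0\le\nu\le2m$. Given a sequence $t\to\infty$, let $t_n$ be the point nearest to $t$. Along a subsequence, $\phi((t-t_n)/n)\to c$ and $D_{t-t_n}\sigma\stv\sigma'$, where $\rho\sigma'=0$. Then $D_t\nu\stv m+c\sigma'$. It follows that $D_t\rho\nu\stv\rho m$ as $t\to\infty$.

On the other hand, $D_{t_n}\nu\stv m+\sigma$ and $D_{2t_n}\nu\stv m$. If $\nu$ were regularly varying, both limits would be multiples of its tail measure. Then $\sigma$ would be a multiple of $m$, contrary to $\sigma\ne0$ and $\rho\sigma=0\ne\rho m$. It remains to normalize $\nu$.
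\end{proof}

The hypothesis of part (a) is the cancellation property. We want to test it one frequency at a time. In polar coordinates, the eigenmeasures with frequency $\theta$ are $r^{-z-1}dr\,\lambda(du)$, where $z=\alpha+i\theta$ and $\lambda$ is a finite complex measure on the unit sphere. Convolution with $\rho$ replaces $\lambda$ by $M_z\lambda$, where
\[
(M_z\lambda)(f)=\iint_{gu\neq0}\|gu\|^z f\Big(\frac{gu}{\|gu\|}\Big)\rho(dg)\lambda(du).
\]
Such operators are familiar from products of random matrices \cite{Kesten}. The \emph{Mellin condition} is
\begin{equation}\label{eq:M}
M_{\alpha+i\theta}\ \text{ is injective for every }\theta\in\R. \tag{M}
\end{equation}
It says that $\rho$ annihilates no non-zero eigenmeasure. For positive scalars it is the condition of \cite{JMRS}. The total variation of an eigenmeasure is homogeneous, so by Theorem~\ref{t:reduce}(b) \emph{every determining measure satisfies \eqref{eq:M}}.

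A real Lie algebra is called \emph{compact} if it is the direct sum of an abelian ideal and a compact semisimple ideal. Thus the Lie algebra of a non-compact group, for instance an abelian one, can be compact. Here is our main result.

\begin{theorem}\label{t:main}
Let $\alpha>0$, and let $\cG$ be one of the following:
\begin{itemize}
\item a closed subgroup of $GL_d(\R)$ with finitely many connected components, containing the positive multiples of $\Id$;
\item an algebra of real $d\times d$ matrices containing $\Id$.
\end{itemize}
Let $\fg$ be its Lie algebra, which in the second case is $\cG$ with the commutator bracket.
\begin{itemize}
\item[(i)] If $\fg$ is compact, then a measure $\rho$ on $\cG$ satisfying \eqref{eq:mom} is determining if and only if it satisfies \eqref{eq:M}. In that case the conclusion \eqref{eq:limit} holds.
\item[(ii)] If $\fg$ is not compact, then for every $\beta>\alpha$ there is a probability measure $\rho$ on the invertible elements of $\cG$, with $\int\|g\|^\beta\rho(dg)<\infty$, that satisfies \eqref{eq:M} and is not determining. In fact, $\rho\nu\in\RV(\alpha)$ for a probability measure $\nu$ that is not regularly varying.
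\end{itemize}
\end{theorem}

We look at special cases before turning to the proof. Any family of commuting matrices generates a commutative algebra, so part (i) applies to it. For diagonal matrices $g=\diag(g_1,\dots,g_d)$ the condition can be written out. Given a non-empty $I\subset\{1,\dots,d\}$ and $J\subset I$, put
\[
\Delta_I(\theta)=\Big\{z\in\C^I:\operatorname{Re}z_k>0,\ \sum_{k\in I}z_k=\alpha+i\theta\Big\},\qquad
\chi_{z,J}(g)=\prod_{k\in I}|g_k|^{z_k}\prod_{k\in J}\sign g_k ,
\]
with $0^{z_k}=0$. The next corollary is proved at the end of Section~\ref{s:compact}.

\begin{corollary}\label{c:diag}
Let $\rho$ be a measure on diagonal matrices satisfying \eqref{eq:mom}; zero entries are allowed. Then $\rho$ is determining if and only if, for every non-empty $I$, every $J\subset I$ and every $\theta\in\R$,
\begin{equation}\label{eq:diag}
\int\chi_{z,J}\,d\rho\ne0\quad\text{for at least one } z\in\Delta_I(\theta).
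\end{equation}
If the entries are positive, this is equivalent to $\int g_j^{\alpha+i\theta}\rho(dg)\ne0$ for all $j\le d$ and $\theta\in\R$.
\end{corollary}

\begin{remark}\label{r:compare}
Suppose that the entries are non-zero, and take $j\in I$. Let $z_j\to\alpha+i\theta$ and $z_k\to0$ for $k\neq j$. By dominated convergence, \eqref{eq:diag} already follows from those cases of \eqref{eq:DMRS} in which $\theta_k=0$ for all $k\ne j$. Hence Corollary~\ref{c:diag} contains the main theorem of \cite{DMRS}.

The improvement is strict. Let $\alpha=1$, and let $\rho$ put equal masses at $\diag(1,1)$, $\diag(2,3)$ and $\diag(2,5)$. Neither $1+2\cdot2^{1+i\theta}$ nor $1+3^{1+i\theta}+5^{1+i\theta}$ has a real zero, so $\rho$ is determining. But $1+2^{1+i\theta_1}(3^{i\theta_2}+5^{i\theta_2})$ vanishes for a suitable $\theta_1$ when $|3^{i\theta_2}+5^{i\theta_2}|=1/2$, so \eqref{eq:DMRS} fails.
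\end{remark}

\begin{example}
Let $\rho$ be carried by the similarities $g=rO$, with $r>0$ and $O$ orthogonal. Then $M_z$ commutes with the projections onto spherical harmonics. If $\pi_n$ is the representation on the harmonics of degree $n$, then $\rho$ is determining if and only if $\int r^{\alpha+i\theta}\pi_n(O)\,\rho(dg)$ is invertible for all $n$ and $\theta$.
\end{example}

\begin{example}
Let $\rho$ be carried by the matrices $g=a\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $a>0$, and put $\varphi_\theta(\xi)=\int a^{\alpha+i\theta}e^{i\xi b}\rho(dg)$. On eigenmeasures carried by the horizontal axis, $\rho$ acts as multiplication by $\varphi_\theta(0)$. Eigenmeasures on the two open half-planes correspond to finite complex measures with a finite $\alpha$th moment on the lines $x_2=\pm1$, and $\rho$ multiplies their Fourier transforms by $\varphi_\theta(\pm\xi)$. Hence $\rho$ is determining if and only if each $\varphi_\theta$ is non-zero at the origin and vanishes identically on no interval.
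\end{example}

\section{Compact Lie algebras}\label{s:compact}

To prove Theorem~\ref{t:main}(i), we start from a non-zero $\alpha$-bounded solution of $\rho\sigma=0$ and produce an eigenmeasure that solves the same equation. The first step is to pass to one orbit. This may destroy $\alpha$-boundedness, but an averaged form of it survives.

Let $\gamma_T(t)=T/(\pi(T^2+t^2))$. For $T\geq1$,
\begin{equation}\label{eq:cauchy}
\gamma_T(t-r)\le2(1+r^2)\gamma_T(t),\qquad |\log\gamma_T(t-r)-\log\gamma_T(t)|\le|r|/T .
\end{equation}
We say that $\sigma$ is \emph{bounded in the mean} if $\liminf_{T\to\infty}\int\gamma_T(t)n_\sigma(t)\,dt<\infty$. Since $n_\sigma(t)\le e^\alpha n_\sigma(t')$ for $t-1\le t'\le t$, this implies $n_\sigma(t)=O(1+t^2)$. In particular, $\sigma\in\cM$.

\begin{lemma}\label{l:orbit}
Let $G\subset GL_d(\R)$ be a group with locally closed orbits, let $X\subset\R^d_0$ be a $G$-invariant Borel set, and let $b_1,\dots,b_l\in\cB$. Assume that, for $|b_i|$-almost all $g$ and all $x\in X$, either $gx\in Gx$ or $gx\notin X$. Let $\sigma\ne0$ be an $\alpha$-bounded measure on $X$ with $(b_i\sigma)|_X=0$ for all $i$. Then some orbit $O\subset X$ carries a measure $\sigma'\neq0$, bounded in the mean, with $(b_i\sigma')|_O=0$ for all $i$.
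\end{lemma}

\begin{proof}
Let $(B_n)$ be a countable base of open sets, and let $\pi(x)=(\mathbf 1_{GB_n}(x))_n$. Two locally closed orbits with the same closure coincide, so the fibres $O_y$ of the Borel map $\pi$ are the orbits. Disintegrating a probability measure equivalent to $|\sigma|$, we get
\[
\sigma=\int\sigma_y\,\Lambda(dy),\qquad|\sigma|=\int|\sigma_y|\,\Lambda(dy),
\]
where almost every $\sigma_y$ is non-zero and carried by $O_y$. By Fatou's lemma, almost every $\sigma_y$ is bounded in the mean. The measure $(b_i\sigma_y)|_X$ is carried by $O_y$. Restricting $(b_i\sigma)|_X=0$ to $\pi^{-1}(E)$ therefore gives $\int_E(b_i\sigma_y)|_X\,\Lambda(dy)=0$ for every Borel set $E$. Testing on a countable determining family of functions, we get $(b_i\sigma_y)|_X=0$ for almost all $y$.
\end{proof}

We use the following standard facts about linear groups; see \cite{Borel} and \cite[Chapter 4]{Morris}. A Zariski closed subgroup of $GL_d(\R)$ has finitely many components and locally closed orbits. Its Lie algebra contains the elliptic, hyperbolic and nilpotent Jordan components of each of its elements. Passing from a connected Lie subgroup to its Zariski closure does not change the derived Lie algebra \cite[Corollary 7.9]{Borel}. A connected unipotent group has closed orbits and connected stabilizers \cite[Section 3.1]{CG}. Finally, a closed normal vector subgroup with compact quotient has a compact complement \cite[Chapter III]{Hochschild}.

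\begin{proposition}\label{p:key}
Let $G$ be a Zariski closed subgroup of $GL_d(\R)$ that contains the positive scalars and has a compact Lie algebra. Let $\rho\in\cB(G)$, and let $O\subset\R_0^d$ be an orbit. If $\rho\sigma=0$ for a measure $\sigma\ne0$ on $O$ that is bounded in the mean, then $\rho$ annihilates a non-zero eigenmeasure on $O$.
\end{proposition}

\begin{proof}
Assume, to the contrary, that $\rho$ annihilates no non-zero eigenmeasure on $O$. We will derive a scalar convolution equation on the line, and a contradiction from it.

\emph{Step 1. A polynomial identity.} The centre of the Lie algebra contains the Jordan components of its elements. Its hyperbolic elements and its nilpotent elements exponentiate to normal vector subgroups $A$ and $U$ of $G$. The group $A$ is diagonalizable with positive eigenvalues and contains the positive scalars, and $U$ is unipotent. The elliptic part of the centre and the semisimple ideal generate relatively compact groups. Hence $H=A\times U$ is a closed normal vector subgroup with compact quotient. Therefore $G=K\ltimes H$ with $K$ compact, and the identity component of $G$ is $G^0=K^0\times H$.

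By the Peter--Weyl theorem, some isotypic projection of $K^0$ does not annihilate $\sigma$. Let $p\in\cB(K^0)$ be the sum of its finitely many distinct $K$-conjugates. Then $p$ is a central idempotent of $\cB(G)$, and $p\sigma\ne0$. Replacing $\sigma$ by $p\sigma$, which has the same properties, we may assume that $p\sigma=\sigma$.

The measures $pk$, $k\in K$, span a finite-dimensional space. Write $pk=\sum_i\phi_i(k)p_i$ in a basis $(p_i)$, with continuous $\phi_i$. For $b\in\cB(G)$ we have
\[
pb=\sum_ip_i\int_{K\times H}\phi_i(k)\,\delta_h\,b(dk,dh).
\]
So $p\cB(G)$ is a finitely generated right module over the commutative ring $\cB(H)$. Left multiplication by $\rho$ is an endomorphism of this module. By the Cayley--Hamilton theorem it satisfies a monic polynomial over $\cB(H)$. Multiplying the conjugates of this polynomial under $K/K^0$, we obtain
\begin{equation}\label{eq:CH}
\sum_{i=0}^nc_i\rho^ip=0,\qquad c_n=1,
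\end{equation}
where the $c_i\in\cB(H)$ are $K$-invariant, and hence central in $\cB(G)$.

\emph{Step 2. Two consequences of the assumption.} First, $\rho$ is injective on the $\alpha$-integrable measures on $O$. Indeed, let $\tau$ be such a measure with $\rho\tau=0$. For every $\theta$, $\int e^{i\theta t}D_t\tau\,dt$ is an eigenmeasure on $O$ annihilated by $\rho$, so it is zero. Thus for $f\in C_c(\R^d_0)$ the continuous integrable function $t\mapsto(D_t\tau)(f)$ has zero Fourier transform, and $\tau=0$.

Second, fix a sequence $T\to\infty$ along which $\int\gamma_Tn_\sigma$ is bounded. For any $\theta\in\R$ put
\[
\sigma^{T,\theta}=\int\gamma_T(t)e^{i\theta t}D_t\sigma\,dt .
\]
The first inequality in \eqref{eq:cauchy} gives
\begin{equation}\label{eq:meanbound}
n_{\sigma^{T,\theta}}(r)\le C(1+r^2).
\end{equation}
The second shows that every limit point of $\sigma^{T,\theta}$ is an eigenmeasure. It is annihilated by $\rho$, and so is its restriction to the invariant set $O$. Hence all limit points are carried by $\overline O\setminus O$.

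\emph{Step 3. Coordinates on the orbit.} The orbit $O$ is a finite union of relatively open $G^0$-orbits. Choose one of them, $O_1=G^0x$, with $\sigma|_{O_1}\ne0$. Write $x=x_1+\dots+x_l$, where the $x_i\neq0$ are eigenvectors of $A$ with distinct characters $e^{\ell_i}$. The group $U$ preserves each eigenspace and has no eigenvalue other than $1$. So the stabilizer of $x$ in $H$ is $A_x\times U_x$, with $A_x=\bigcap_i\ker\ell_i$. It fixes $O_1$ pointwise. Thus $H$ acts on $O_1$ through the vector group
\[
W=\R\times A'\times U',\qquad A'=\Big\{a\in A:\sum_i\ell_i(a)=0\Big\}\Big/A_x,\qquad U'=U/U_x,
\]
where $t\in\R$ acts as $e^t\Id$. We write elements of $W$ as $(t,v)$, with $v=(a,u)$. The orbits $Ux_i$ and $Ux$ are closed, and $\|vx\|$ is comparable to $\sum_ie^{\ell_i(a)}\|ux_i\|$. Since $\sum_i\ell_i(a)=0$, it follows that
\begin{equation}\label{eq:proper}
\inf_v\|vx\|>0,\qquad\|vx\|\to\infty\ \text{ as }v\to\infty .
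\end{equation}
The set $\{w\in W:wx\in K^0x\}$ is a subgroup on which $\|wx\|$ is bounded, so it is trivial by \eqref{eq:proper}. Therefore $(w,y)\mapsto wy$ is an equivariant bijection of $W\times K^0x$ onto $O_1$. It is a homeomorphism, because both are locally compact homogeneous spaces of $G^0$.

For $\psi\in C_c(\R)$, $\varphi\in C(K^0x)$ and $\zeta=(\zeta_A,\zeta_U)$ in the dual of $A'\times U'$, put
\[
F_\zeta\big((t,v)y\big)=\psi(t)e^{i\langle\zeta,v\rangle}\varphi(y),
\]
and let $F_\zeta=0$ on $\overline O\setminus O_1$. By \eqref{eq:proper}, the support of $F_\zeta$ in $O_1$ is closed in $\R^d$ and avoids the origin. So $F_\zeta$ is continuous on $\overline O$, and it extends to a test function for $\stv$. Step 2 now gives
\begin{equation}\label{eq:bohr}
(D_r\sigma^{T,\theta})(F_\zeta)\to0\qquad\text{for all }r,\theta,\zeta.
\end{equation}
These functions separate the measures on $O_1$, and $\sigma(F_\zeta)$ is continuous in $\zeta$. We may therefore fix $\psi$, $\varphi$ and open balls $B_A$, $B_U$ such that $\sigma(F_\zeta)\ne0$ for $\zeta\in B_A\times B_U$. (A ball in a zero-dimensional space is a point.) The function
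\[
f_\zeta(t)=(D_t\sigma)(F_\zeta)
\]
is continuous and is $O(1+t^2)$, and $\int|f_\zeta(t)|(1+t^2)^{-1}dt<\infty$.

For $c\in\cB(H)$, with image $c(dt,dv)$ on $W$, put
\[
c^\zeta(dt)=e^{\alpha t}\int_ve^{i\langle\zeta,v\rangle}c(dt,dv),\qquad\hat c(\theta,\zeta)=\int e^{i\theta t}c^\zeta(dt).
\]
A change of variables shows that
\begin{equation}\label{eq:intertwine}
(D_tc\sigma)(F_\zeta)=(c^\zeta*f_\zeta)(t).
\end{equation}
If $h\in H$ has image $(t,a,u)$, the numbers $e^{t+\ell_i(a)}$ are eigenvalues of $h$ with geometric mean $e^t$. For small $\varepsilon>0$, the quantity $e^{\alpha t\pm\varepsilon(t+\ell_i(a))}$ is a product of positive powers of these eigenvalues, of total degree $\alpha\pm\varepsilon$. It is therefore at most $\omega(\|h\|)$. Consequently $e^{\alpha t}|c|$ has an exponential moment in $(t,a)$, and $\hat c$ is real analytic in $(\theta,\zeta_A)$.

\emph{Step 4. A scalar equation.} Let $j$ be the least index such that $\hat c_j$ does not vanish identically on $\R\times B_A\times B_U$. It exists because $c_n=1$. By analyticity, for $i<j$ we have $\hat c_i(\theta,\zeta)=0$ whenever $\zeta_U\in B_U$.

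Choose a smooth function on the dual of $U'$ that is positive on $B_U$ and zero elsewhere. It is the Fourier transform of a Schwartz density on $U'$. Lift this density to a linear complement of $U_x$ in $U$. Norms grow polynomially on $U$, so we obtain an element $b\in\cB(U)$. For $i<j$ we have $\hat c_i\hat b=0$. Hence $c_ib$ has zero image on $W$, and it annihilates every element of $\cM$ carried by $O_1$.

For $\tau\in\cM$ carried by $O$ define
\[
L\tau=\sum_{k\in K/K^0}(kbk^{-1})(\tau|_{kO_1}).
\]
This bounded operator commutes with $K$ and with $H$, hence with $\cB(G)$, and it preserves $\alpha$-integrability. Since the $c_i$ are central, $c_iL=0$ for $i<j$. So \eqref{eq:CH} gives
\[
\rho^j\sum_{i\ge j}c_i\rho^{i-j}pL\tau=0 .
\]
If $\tau$ is $\alpha$-integrable, Step 2 allows us to cancel $\rho^j$. The restrictions of $\sigma$ to the shells $\{1/r<\|\cdot\|<r\}$ are $\alpha$-integrable, and they converge to $\sigma$ in the norm of $\cM$ because $n_\sigma(t)=O(1+t^2)$. Thus the identity without the factor $\rho^j$ holds for $\tau=\sigma$ as well. Since $\rho\sigma=0$ and $p\sigma=\sigma$, it reads $c_jL\sigma=0$.

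On $O_1$ we have $L\sigma=b'\sigma$, where $b'$ is the sum of the $kbk^{-1}$ over those $k\in K/K^0$ with $kO_1=O_1$. Such $k$ normalize $U_x$, the pointwise stabilizer of $O_1$ in $U$. So each term has a non-negative Fourier transform on the dual of $U'$, and the transform of $b'$ is positive on $B_U$. From \eqref{eq:intertwine} we conclude that
\begin{equation}\label{eq:scalar}
c_j^\zeta*f_\zeta=0,\qquad\zeta\in B_A\times B_U .
\end{equation}

\emph{Step 5. The contradiction.} Fix $\zeta\in B_A\times B_U$ such that the analytic function $\hat c_j(\cdot,\zeta)$ is not identically zero. By \eqref{eq:scalar}, the distributional Fourier transform of $f_\zeta$ has discrete support. The support is not empty, since $f_\zeta(0)\neq0$. Isolating one of its points, we find a Schwartz function $\eta$, a real $\theta$ and a polynomial $Q\ne0$ with $(\eta*f_\zeta)(t)=Q(t)e^{-i\theta t}$. The function $\eta*f_\zeta$ is integrable against $(1+t^2)^{-1}$, so $Q$ is constant. But then
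\[
Q=\int\gamma_T(t)e^{i\theta t}(\eta*f_\zeta)(t)\,dt=\int\eta(r)\,(D_{-r}\sigma^{T,\theta})(F_\zeta)\,dr\to0
\]
by \eqref{eq:meanbound}, \eqref{eq:bohr} and dominated convergence. This is a contradiction.
\end{proof}

We next allow singular matrices. Let $\cA$ be a unital matrix algebra that is compact as a Lie algebra. Every operator $\operatorname{ad}a$ is then semisimple, so the nilpotent elements of $\cA$ are central. If $p$ is an idempotent, the nilpotent elements $pa(1-p)$ and $(1-p)ap$ commute with $p$ and hence vanish. So idempotents are central, and $\cA$ is a product of local algebras with central radicals.

A factor with residue field $\R$ or $\C$ is generated by its centre and one more element, so it is commutative. A factor whose residue algebra is the quaternions contains elements $a,a'$ with $aa'-a'a$ invertible. For $r$ in its radical, both $r$ and $ar$ are central, so $(aa'-a'a)r=0$ and $r=0$. Thus every factor is commutative or is the algebra of quaternions. In particular, all left ideals are two-sided, and units lift from quotients.

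For $x\ne0$, let $\cA_x$ be the quotient of $\cA$ by the annihilator of $x$. We regard it as an algebra of operators on $\cA x$. The orbit of $x$ under the units is $O=\cA^\times x=\cA_x^\times x$. If $a$ is not a unit in $\cA_x$, then $\dim\cA ay<\dim\cA x$ for all $y\in O$. Let $\rho_O$ be the image of $\rho$ in $\cA_x$, restricted to $\cA_x^\times$. Then $(\rho\tau)|_O=\rho_O\tau$ for measures $\tau$ on $O$.

\begin{proposition}\label{p:algebra}
For $\rho\in\cB(\cA)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\rho$ annihilates a non-zero $\alpha$-bounded measure.
\item[(b)] For some orbit $O$, $\rho_O$ annihilates a non-zero eigenmeasure on $O$.
\item[(c)] $\rho$ annihilates a non-zero eigenmeasure.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Let $\sigma$ be as in (a), and let $n$ be maximal such that $\sigma$ does not vanish on $X=\{x:\dim\cA x=n\}$. Elements of $\cA$ cannot increase $\dim\cA x$, so $(\rho(\sigma|_X))|_X=0$. Lemma~\ref{l:orbit}, with $G=\cA^\times$, gives an orbit $O=\cA^\times x$ and a measure $\sigma'\neq0$ on $O$, bounded in the mean, with $\rho_O\sigma'=0$. Proposition~\ref{p:key}, applied to $\cA_x^\times\subset GL(\cA x)$, gives (b).

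Now let $\tau$ be an eigenmeasure as in (b). In the $k$th local factor of $\cA_x$ choose an element $s_k$ as follows. If the factor is a division algebra, $s_k$ is its identity. Otherwise $s_k$ is a non-zero element of the last non-zero power of the radical. Then $z_k=\Id+s_k$ is a central unit. Its $n$th power is $\Id+(2^n-1)s_k$ or $\Id+ns_k$, so $z_k^ny\to\infty$ uniformly on compact subsets of $O$. Hence no non-zero element of $\cM$ carried by $O$ is $z_k$-invariant, and
\[
\tau'=\prod_k(1-\delta_{z_k})\,\tau
\]
is a non-zero eigenmeasure with $\rho_O\tau'=0$. Every non-unit $a\in\cA_x$ satisfies $az_k=a$ for some $k$, and therefore annihilates $\tau'$. Thus $\rho\tau'=\rho_O\tau'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We have seen that \eqref{eq:M} is necessary. By Theorem~\ref{t:reduce}(a), it remains to show that \eqref{eq:M} excludes non-zero $\alpha$-bounded solutions of $\rho\sigma=0$. For an algebra this is Proposition~\ref{p:algebra}. For a group, let $G$ be the Zariski closure of $\cG$. The derived algebra of its Lie algebra is the compact semisimple algebra $[\fg,\fg]$. A semisimple ideal is a direct summand, so the Lie algebra of $G$ is compact. Now apply Lemma~\ref{l:orbit} with $X=\R^d_0$, and then Proposition~\ref{p:key}.
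\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:diag}]
The orbits of the invertible diagonal matrices are the sets $O_I=\{x:x_k\ne0\iff k\in I\}$. By Proposition~\ref{p:algebra}, we must decide when $\rho_{O_I}$ is injective on the eigenmeasures on $O_I$ with frequency $\theta$. If $\lambda$ is the angular part of such an eigenmeasure, put $\hat\lambda_J(z)=\int\chi_{z,J}\,d\lambda$ for $z\in\Delta_I(\theta)$. These functions determine $\lambda$, by uniqueness of Fourier transforms on the group
\[
O_I/(0,\infty)\cong\{-1,1\}^I\times\R^{|I|-1}.
\]
The function $\chi_{z,J}$ is multiplicative and homogeneous of degree $\alpha+i\theta$. So convolution with $\rho_{O_I}$ multiplies $\hat\lambda_J(z)$ by $\int\chi_{z,J}\,d\rho$. Both factors are holomorphic on the convex set $\Delta_I(\theta)$, and hence \eqref{eq:diag} implies injectivity.

If \eqref{eq:diag} fails for some $J$, let $\lambda$ put mass $\prod_{k\in J}\epsilon_k$ at each point $\epsilon/\sqrt{|I|}$, $\epsilon\in\{-1,1\}^I$. Then $\hat\lambda_{J'}=0$ for $J'\neq J$, so the corresponding eigenmeasure is annihilated.

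For positive entries, the marginal conditions are the cases $I=\{j\}$ of \eqref{eq:diag}. They imply the other cases by the limiting argument in Remark~\ref{r:compare}.
\end{proof}

\section{Non-compact Lie algebras}\label{s:noncompact}

In this section we prove Theorem~\ref{t:main}(ii). The idea is to encode in one convolution equation the infinite system $p_0*f_k=p_k*f_0$, $k\ge1$, for functions $f_k$ on the line. We choose the $p_k$ uniformly very small, but with very large Fourier transforms. Then $f_k=p_k$ is a solution of moderate size, whereas every non-zero solution with a single frequency grows too fast in $k$.

\begin{lemma}\label{l:lie}
A non-compact real Lie algebra $\fg$ contains a subalgebra $\R X+\fv$, with $\fv$ abelian, of one of the following types.
\begin{itemize}
\item[(I)] $\fv\cong\R$ or $\fv\cong\C$, and $\operatorname{ad}X$ acts on $\fv$ as multiplication by a non-zero number, which is not real if $\fv\cong\C$.
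\item[(II)] $\fv$ has a basis $Y_1,Y_2$ with $[X,Y_1]=Y_2$ and $[X,Y_2]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-compact Levi factor contains $\mathfrak{sl}_2(\R)$, which gives (I). So assume that the Levi factor is compact, and let $\mathfrak m$ be the nilradical. If $\mathfrak m$ is not abelian, an element $Y_1$ of its second centre that is not in its centre gives (II). Suppose that $\mathfrak m$ is abelian and that some $\operatorname{ad}X$ is non-zero on $\mathfrak m$. A non-zero eigenvalue gives (I), and if there is none, we get (II). Finally, if $\mathfrak m$ is central, the radical is nilpotent, because its derived algebra lies in $\mathfrak m$. The radical is then central, and $\fg$ is compact.
\end{proof}

Fix such a subalgebra, and let $\fn$ be its derived algebra. Thus $\fn=\fv$ in case (I) and $\fn=\R Y_2$ in case (II). By Lie's theorem, $\fn$ consists of nilpotent matrices, so norms grow polynomially on $\exp\fn$. We identify measures on $\fv$ with their images under $\exp$, and write $[F]$ for the measure on $\fv$ with Fourier transform $F$. Put $h_r=\exp(rX)$.

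Fix $\beta>\alpha$ and $0<\delta<\min(\alpha,\beta-\alpha)$. Let $\cB_\beta\subset\cB$ be the Banach algebra of complex measures on the invertible elements of $\cG$, with the norm $\int(1\vee\|g\|)^\beta|b|(dg)$. For $x\in\R^d$ let $\fn_x=\{Y\in\fn:Yx=0\}$.

\begin{lemma}\label{l:unip}
Let $b_1,\dots,b_l\in\cB_\beta$ be measures on $\fn$. Suppose that the common zero set of their Fourier transforms has empty relative interior in every linear subspace of $\fn^*$, including $\{0\}$. Then no non-zero $\alpha$-bounded measure is annihilated by all of them.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{l:orbit}, they annihilate a non-zero element of $\cM$ carried by one orbit $(\exp\fn)x\cong\fn/\fn_x$. This orbit is closed and avoids the origin, so the measure is finite. Its Fourier transform is continuous on $\fn_x^\perp$ and vanishes on a dense subset, which is a contradiction.
\end{proof}

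The next lemma supplies a substitute for matrix units. A bar denotes complex conjugation.

\begin{lemma}\label{l:units}
There are a bounded open set $\Omega\subset\fn^*$, a real even function $\Psi\in C_c^\infty(\fn^*\setminus\{0\})$, and elements $E^l_{jk}\in\cB_\beta$ for $j,k\ge0$ and $l\geq1$, with the following properties. Let $b_0$ be the real measure on $\fn$ with Fourier transform $1-\Psi$.
\begin{itemize}
\item[(a)] The set $\{\Psi=1\}$ is the closure of $\Omega\cup(-\Omega)$. The boundary $\partial\Omega$ avoids the origin and meets each line through the origin in a finite set.
\item[(b)] We have $E^l_{jk}E^{l'}_{j'k'}=\mathbf 1_{\{k=j'\}}E^{l+l'}_{jk'}$ and $E^l_{jk}\overline{E^{l'}_{j'k'}}=b_0E^l_{jk}=E^l_{jk}b_0=0$.
\item[(c)] For each $l$ there is a measure $\phi_l\in\cB_\beta$ on $\fn$, whose Fourier transform has no zero in $\Omega$, such that $\phi_l\tau=0$ whenever $\tau\in\cM$ and $E^l_{jk}\tau=0$ for all $j,k$.
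\item[(d)] There is $y\in\R^d_0$ with $E^2_{00}\delta_y\ne0$.
\item[(e)] All the $E^l_{jk}$ are carried by the matrices $(\exp Y)h_r$, $Y\in\fv$, where $|r|\le1$ in case (I) and $r\in\R$ in case (II).
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x$ with $\fn_x\ne\fn$. We introduce coordinates $(s,w)$ on part of $\fv^*$ in which conjugation by $h_r$ replaces $F(s,w)$ by $F(s-r,w)$.

In case (I), identify $\fv^*$ with $\R$ or $\C$. Then $h_r[F]h_{-r}=[F(e^{-r\kappa}\,\cdot)]$ for some $\kappa\ne0$, which is not real in the complex case. Take $0\ne\xi_0\in\fn_x^\perp$. In the complex case use the coordinates
\[
\xi=e^{s\kappa}(1+w\kappa')\xi_0,
\]
where $\kappa'$ is a real multiple of neither $1$ nor $\kappa$. In the real case use $\xi=e^{s\kappa}\xi_0$ and omit $w$ throughout. Let $\Omega=\{|s|<\eta,\ |w|<\eta\}$. Here $\eta\le1/2$ is so small that the coordinates are smooth and injective near the closure of $\Omega$, and this closure is disjoint from its negative. Along each boundary arc the argument of $\xi$ is strictly monotone, so $\partial\Omega$ has the property in (a). Let $\chi$ be smooth, positive on $(-\eta,\eta)$ and zero elsewhere, and put $\mathcal F_0=\{\chi\}$.

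In case (II), conjugation by $h_r$ replaces $F(\xi_1,\xi_2)$ by $F(\xi_1+r\xi_2,\xi_2)$. Use $w=\xi_2\in\Omega=(1,2)$ and $s=-\xi_1/\xi_2\in\R$. Let $\chi$ be smooth, positive on $(1,2)$ and zero elsewhere, and put $\mathcal F_0=\{e^{-s^2/n}:n\ge1\}$.

In both cases $\Omega$ meets $\fn_x^\perp$, and we can choose $\Psi$ as in (a). Let $\mathcal F$ be the linear span of the functions $f(s)e^{ias}$ with $f\in\mathcal F_0$ and $a\in\mathbb Q$. For $f,g\in\mathcal F$ put
\begin{equation}\label{eq:E}
E^l(f,g)=\int_\R\big[\chi(w)^lf(s)\overline{g(s-r)}\big]\,h_r\,dr ,
\end{equation}
where the function in brackets is extended by zero outside the coordinate domain.

These measures belong to $\cB_\beta$. In case (I) the function in brackets is smooth and compactly supported in $(\xi,r)$. In case (II) it is compactly supported in $\xi_2$ and extends to an entire function of $\xi_1$. On each horizontal strip it is $O(e^{-c(|\xi_1|^2+r^2)})$, together with all its derivatives. Shifting the contour in $\xi_1$ and integrating by parts in $\xi_2$, we see that the density at $y_1Y_1+y_2Y_2$ is
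\[
O\big(e^{-cr^2}e^{-N|y_1|}(1+|y_2|)^{-N}\big)\qquad\text{for every }N,
\]
which suffices.

The product $E^l(f,g)E^{l'}(f',g')$ equals
\[
\iint\big[\chi^{l+l'}f(s)\overline{g(s-r)}f'(s-r)\overline{g'(s-r-r')}\big]h_{r+r'}\,dr\,dr'
=\Big(\int f'\bar g\Big)E^{l+l'}(f,g').
\]
By the Gram--Schmidt procedure, $\mathcal F$ has an algebraic basis $f_0,f_1,\dots$ that is orthonormal in $L^2(\R)$. Put $E^l_{jk}=E^l(f_j,f_k)$. This gives (e) and the first identity in (b). The function in brackets in \eqref{eq:E} is non-zero only if both $(s,w)$ and $(s-r,w)$ lie over $\Omega$. At such points $1-\Psi$ vanishes. So do the Fourier transforms occurring in $\overline{E^{l'}_{j'k'}}$, which are supported over the closure of $-\Omega$. This proves the rest of (b).

Let $\tau$ be as in (c), and let $f\in\mathcal F_0$. Using $f(s)e^{ias}$ for both arguments in \eqref{eq:E}, we get
\[
\int e^{iar}\big[\chi^lf(s)f(s-r)\big]h_r\tau\,dr=0,\qquad a\in\mathbb Q.
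\]
Evaluated on a test function, the integrand is continuous and integrable in $r$. It therefore vanishes, and $r=0$ gives $[\chi^lf^2]\tau=0$. In case (I) this proves (c). In case (II), $[\chi^le^{-2s^2/n}]$ is the image of $[\chi^le^{-2s^2}]$ under $(y_1,y_2)\mapsto(y_1/\sqrt n,y_2)$. Letting $n\to\infty$, we find by dominated convergence that $\tau$ is annihilated by the measure on $\fn$ with Fourier transform $\chi^l$. This proves (c).

If (d) failed, $E^2_{00}$ would annihilate all of $\cM$, and so would $E^4_{jk}=E^1_{j0}E^2_{00}E^1_{0k}$. By (c), $\phi_4\delta_x=0$. The Fourier transform of $\phi_4$ would then vanish on $\fn_x^\perp$, which meets $\Omega$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
We first construct a real measure $b$ with the required kernel, and then make it non-negative.

\emph{Step 1. The equation and a solution.} Put $L_0=1$ and $L_k=1+k\|E^2_{0k}\|$ for $k\ge1$. For $c_k\in1+i\R$ define
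\[
p_k(t)=L_k(4\pi c_k)^{-1/2}e^{-t^2/(4c_k)},\qquad P_k=\int p_k(t)D_t\,dt .
\]
The $P_k$ are central elements of $\cB_\beta$. On eigenmeasures with frequency $\theta$, $P_k$ acts as multiplication by $L_ke^{-c_k\theta^2}$. The modulus of this number does not depend on $c_k$, whereas $\sup|p_k|\to0$ as $|c_k|\to\infty$.

With $y$ as in Lemma~\ref{l:units}(d), the measures $\tau_k=E^1_{k0}\delta_y$ are $\alpha$-integrable. So $m_k=\int D_t|\tau_k|\,dt$ is homogeneous. Take $c_0=1$, and choose the other $c_k$ so that $\sum_k\sup|p_k|\,\|m_k\|<\infty$. Then
\[
\sigma=\sum_{k\ge0}P_k\tau_k
\]
converges in $\cM$, and $|\sigma|$ is dominated by the homogeneous measure $\sum_k\sup|p_k|\,m_k$. By Lemma~\ref{l:units}(b),
\begin{equation}\label{eq:rows}
E^1_{kk}\sigma=P_kE^2_{k0}\delta_y,\qquad E^1_{k0}\sigma=P_0E^2_{k0}\delta_y .
\end{equation}
Convolution with the Gaussian $p_0$ is injective on $L^1(\R)$, so $P_0$ is injective on $\alpha$-integrable measures. Taking $k=0$ in \eqref{eq:rows} shows that $\sigma\ne0$. Now put
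\[
b_1=\sum_{k\ge1}\varepsilon_k\big(P_0E^1_{kk}-P_kE^1_{k0}\big),\qquad b=b_0+b_1+\overline{b_1},
\]
where the $\varepsilon_k>0$ are so small that the series converges absolutely in $\cB_\beta$. Then $b_1\sigma=0$ by \eqref{eq:rows}, and $b_0\sigma=\overline{b_1}\sigma=0$ by Lemma~\ref{l:units}(b). Hence $b\sigma=0$.

\emph{Step 2. No eigenmeasure solves the equation.} Let $\tau$ be an eigenmeasure with frequency $\theta$ and $b\tau=0$. Multiplying on the left by $b_0$ and by $E^1_{0k}$, we get
\begin{equation}\label{eq:eig}
b_0^2\tau=0,\qquad e^{-\theta^2}E^2_{0k}\tau=L_ke^{-c_k\theta^2}E^2_{00}\tau,\quad k\ge1 .
\end{equation}
Therefore $\|E^2_{00}\tau\|\le\|E^2_{0k}\|\|\tau\|/L_k\le\|\tau\|/k$ for all $k\geq1$, and $E^2_{00}\tau=0$. By \eqref{eq:eig}, $E^2_{0k}\tau=0$ for all $k$, and so $E^3_{jk}\tau=0$ for all $j,k$. Lemma~\ref{l:units}(c) gives $\phi_3\tau=0$. Since $b$ is real, the same argument applies to $\bar\tau$ and gives $\overline{\phi_3}\tau=0$. The common zeros of the Fourier transforms of $b_0^2$, $\phi_3$ and $\overline{\phi_3}$ lie in $\partial\Omega\cup(-\partial\Omega)$. By Lemmas~\ref{l:units}(a) and~\ref{l:unip}, $\tau=0$.

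\emph{Step 3. Positivity.} Let $n=\dim\fn$. For $R\geq1$ let $q$ be the measure on $\fn$ with density $R^{-n}(1+|Y|^2/R^2)^{-N}$, where the integer $N$ is fixed so large that $q\in\cB_\beta$. This density is a mixture of centred Gaussians, so $\hat q>0$. Write $\hat q(\xi)=\hat q_1(R\xi)$. The function $\hat q_1$ is smooth away from the origin, and it decreases rapidly at infinity together with all its derivatives. Hence the $C^{2N}$ norm of $\hat q\Psi$ is $o(R^{-n})$, and the density of $q-qb_0$ is at most $o(R^{-n})(1+|Y|^2)^{-N}$ in absolute value. We fix $R$ so large that $qb_0\ge q/2$.

There is a constant $C$ such that $g^{-1}qg\le Cq$ for all positive multiples $g$ of the matrices in Lemma~\ref{l:units}(e). Indeed, conjugation by these $g$ runs through a compact set of linear automorphisms of $\fn$. Therefore $q|b_1|\le C|b_1|q$. With $u=4C|b_1|$ we obtain
\[
qb\ge\tfrac12q-2q|b_1|\ge\tfrac12(1-u)q .
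\]
Decreasing the $\varepsilon_k$ does not affect Steps 1 and 2, so we may assume that $u$ has norm less than one in $\cB_\beta$. Then $(1-u)^{-1}=\sum_{i\ge0}u^i$ is non-negative, and
\[
\rho=(1-u)^{-1}qb\ge\tfrac12q .
\]
Thus $\rho$ is a non-zero, non-negative element of $\cB_\beta$.

If $\rho\tau=0$ for an eigenmeasure $\tau$, then $qb\tau=0$. Lemma~\ref{l:unip} gives $b\tau=0$, and Step 2 gives $\tau=0$. So $\rho$ satisfies \eqref{eq:M}. On the other hand $\rho\sigma=0$, and Theorem~\ref{t:reduce}(b) provides the probability measure $\nu$. Normalizing $\rho$ completes the proof.
\end{proof}

\section{The inverse problem for weighted sums}\label{s:sums}

We now return to Example~\ref{ex:sums}. The relevant measure is $\rho=\sum_j\delta_{\Psi_j}$.

\begin{theorem}\label{t:sums}
Let $(\Psi_j)$ be a finite or infinite sequence of non-zero matrices in a class $\cG$ as in Theorem~\ref{t:main}(i), for example a sequence of commuting matrices. Assume that $\sum_j\|\Psi_j\|^p<\infty$ for some $0<p<\alpha$.
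\begin{itemize}
\item[(a)] If \eqref{eq:M} holds, the series $\bX=\sum_j\Psi_j\bZ_j$ converges a.s., and $\bX\in\RV(\alpha)$, then $\bZ\in\RV(\alpha)$.
\item[(b)] If \eqref{eq:M} fails and $p\le2$, there is a vector $\bZ$ that is not regularly varying, while the series converges a.s.\ and $\bX\in\RV(\alpha)$.
\end{itemize}
For diagonal weights, \eqref{eq:M} is the condition \eqref{eq:diag}.
\end{theorem}

The proof uses a version of the single large jump lemmas in \cite[Section 3]{JMRS} and \cite[Section 3]{DMRS}. We estimate the remainder of the series by the stopping argument of Hoffmann-J\o rgensen \cite{HJ}.

\begin{lemma}\label{l:jump}
Assume the summability condition of Theorem~\ref{t:sums}, and that the series converges a.s. Suppose that $P(\|\bZ\|>s)=O(V(s))$, where $V$ is monotone and regularly varying with exponent $-\alpha$. Then, for every bounded Lipschitz function $f$ vanishing near the origin,
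\[
Ef(\bX/s)-\sum_jEf(\Psi_j\bZ/s)=o(V(s)),\qquad s\to\infty.
\]
\end{lemma}

\begin{proof}
By the Potter bounds, $\sum_{j>n}P(\|\Psi_j\bZ\|>s)\le\eta_nV(s)$ for large $s$, where $\eta_n\to0$. Let $u(s)$ be the probability that $\|\sum_{j=k}^l\Psi_j\bZ_j\|>s$ for some $n<k\le l$. Then $u(s)\to0$ as $s\to\infty$. If all terms have norm at most $s$, a block of norm greater than $3s$ forces a block of norm greater than $s$ to occur after the first such block has been completed. By independence,
\[
u(3s)\le u(s)^2+\eta_nV(s).
\]
So $r=u/V$ satisfies $r(3s)\le r(s)/2+2\cdot3^\alpha\eta_n$ for large $s$, and $\limsup_{s\to\infty} r(s)\le4\cdot3^\alpha\eta_n$.

Write $\bX=\xi_0+\dots+\xi_n$, where $\xi_j=\Psi_j\bZ_j$ for $j\geq1$ and $\xi_0$ is the remainder. These terms are independent, and their tails are $O(V)$. Suppose that $f$ vanishes on the ball of radius $2c$, and let $(n+1)\varepsilon<c$. Outside an event of probability $O(V(s)^2)$, at most one term has norm greater than $\varepsilon s$. In that case $|f(\bX/s)-\sum_jf(\xi_j/s)|\le Cn\varepsilon$, and the difference is zero unless some term has norm greater than $cs$. Letting $\varepsilon\downarrow0$, we obtain $Ef(\bX/s)-\sum_{j=0}^nEf(\xi_j/s)=o(V(s))$. Now let $n\to\infty$ and use the first paragraph.
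\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sums}]
The measure $\rho$ satisfies \eqref{eq:mom} with $\delta=\alpha-p$. Let $\nu$ denote the law of $\bZ$.

(a) Condition \eqref{eq:M} implies $\bigcap_j\ker\Psi_j=\{0\}$, so $\|x\|\le C\max_{j\le n}\|\Psi_jx\|$ for some $n$. By independence, $P(\|\bX\|>s)\ge\frac12P(\|\Psi_j\bZ\|>s+a_j)$ for suitable constants $a_j$. Hence Lemma~\ref{l:jump} applies with $V(s)=P(\|\bX\|>s)$ and shows that $\rho\nu\in\RV(\alpha)$. Now use Theorem~\ref{t:main}(i).

(b) Take $\nu$ from Theorem~\ref{t:reduce}(b). It has a finite $p$th moment. If $p\le1$, the series converges absolutely. If $1<p\le2$, we centre $\bZ$, and the series converges as an $L^p$-bounded martingale. Centring preserves $\alpha$-boundedness and the limit points of $D_t\nu$. So $\nu$ is still not regularly varying, and $D_t\rho\nu$ still has a non-zero homogeneous limit. Lemma~\ref{l:jump} with $V(s)=s^{-\alpha}$ gives $\bX\in\RV(\alpha)$.
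\end{proof}

\section{The inverse problem for products}\label{s:products}

In Example~\ref{ex:products}, $\rho$ is the law of $\bA$ and \eqref{eq:small} is automatic. Theorems~\ref{t:reduce}(b) and~\ref{t:main} and Corollary~\ref{c:diag} give the following statement.

\begin{theorem}\label{t:products}
Let $\cG$ be as in Theorem~\ref{t:main}. Consider random matrices $\bA\in\cG$ with $P(\bA\neq0)>0$ and $E\|\bA\|^\beta<\infty$ for some $\beta>\alpha$, and the property
\begin{equation}\label{eq:prod}
\bA\bZ\in\RV(\alpha)\ \Longrightarrow\ \bZ\in\RV(\alpha),\qquad\text{for all $\bZ$ independent of $\bA$.}
\end{equation}
This property is equivalent to \eqref{eq:M} for all such $\bA$ if and only if $\fg$ is compact. If $\bA=\diag(A_1,\dots,A_d)$ has positive entries, then \eqref{eq:prod} holds if and only if
\[
EA_j^{\alpha+i\theta}\ne0,\qquad j=1,\dots,d,\quad\theta\in\R .
\]
\end{theorem}

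Thus, for positive diagonal factors, the dependence between the entries plays no role. For instance, \eqref{eq:prod} holds whenever each $A_j$ is gamma or log-normal, whatever the joint law.

\begin{remark}
The classification covers all matrix algebras containing $\Id$ and all real algebraic groups containing the positive scalars. It is not complete for closed groups with infinitely many components. For these, the proof of Theorem~\ref{t:main}(ii) applies whenever the Lie algebra is not compact, and part (i) applies whenever the Zariski closure has a compact Lie algebra. We do not decide the remaining cases, such as the positive multiples of $SL_2(\mathbb Z)$.
\end{remark}

\end{document}
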